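\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\LO}{L_{\gamma,\alpha}}
\newcommand{\Bm}{\beta_-(\gamma)}
\newcommand{\Bp}{\beta_+(\gamma)}
\newcommand{\gc}{\gamma_{crit}(\alpha)}
\newcommand{\gh}{\gamma_H(\alpha)}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Critical dimensions and explicit extremals]{Critical Dimensions and Explicit Extremals for Fractional Hardy-Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions, of arbitrary sign and energy, of the critical equation $(\LO-\lambda)u=|x|^{-s}|u|^{2^\star_\alpha(s)-2}u$, where $\LO=(-\Delta)^{\frac\alpha2}-\gamma|x|^{-\alpha}$ and $n\geq 2$. For $0<\alpha<2$ and $\lambda=0$, we prove that the Dirichlet problem in a ball has no nontrivial radial solution. This settles, for radial functions, the borderline case left open by the fractional Pohozaev identity. We then show that non-existence persists for small $\lambda>0$ if and only if $\gamma>\gc$, the threshold of Ghoussoub, Robert, Shakerian and Zhao, and we extend this characterization to every real order $\alpha\le 8$. In particular, for these orders, the critical dimensions of $(-\Delta)^{\frac\alpha2}$ in the sense of Pucci and Serrin are exactly $\alpha<n<2\alpha$. On the whole space, we obtain the exact decay of all radial solutions when $\alpha<2$. Finally, for the relativistic Coulomb operator $\sqrt{-\Delta}-\gamma/|x|$ on $\R^3$, we compute the best Sobolev constant and all its extremals in closed form, for every $0<\gamma<2/\pi$.
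\end{abstract}

\maketitle

\section{Introduction}
This paper deals with critical equations for the fractional Hardy-Schr\"odinger operator $\LO:=(-\Delta)^{\frac\alpha2}-\frac{\gamma}{|x|^\alpha}$. Our standing assumptions are
\begin{equation}\label{cond}
n\geq 2,\qquad 0\le s<\alpha<n,\qquad 0\le\gamma<\gh:=2^\alpha\frac{\Gamma^2(\frac{n+\alpha}{4})}{\Gamma^2(\frac{n-\alpha}{4})},
\end{equation}
where $\gh$ is the best constant in the fractional Hardy inequality. We write $p:=2^\star_\alpha(s)=\frac{2(n-s)}{n-\alpha}$. For $\Omega\subset\R^n$ open, $H_0^{\frac\alpha2}(\Omega)$ is the completion of $C_c^\infty(\Omega)$ for the norm $\|(-\Delta)^{\frac\alpha4}u\|_{L^2(\R^n)}$. The homogeneous radial solutions of $\LO u=0$ that matter here are $|x|^{-\Bm}$ and $|x|^{-\Bp}$, where $\Bm<\Bp$ are the two solutions in $[0,n-\alpha]$ of
\[
\Psi_{n,\alpha}(\beta):=2^\alpha\frac{\Gamma(\frac{n-\beta}{2})\Gamma(\frac{\alpha+\beta}{2})}{\Gamma(\frac{n-\beta-\alpha}{2})\Gamma(\frac{\beta}{2})}=\gamma .
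\]

We begin with the whole space. The best Hardy-Sobolev constant is
\[
\mu_{\gamma,s,\alpha}(\R^n):=\inf_{u\in H_0^{\frac\alpha2}(\R^n)\setminus\{0\}}\frac{\int_{\R^n}|(-\Delta)^{\frac\alpha4}u|^2\,dx-\gamma\int_{\R^n}\frac{u^2}{|x|^\alpha}\,dx}{\left(\int_{\R^n}\frac{|u|^p}{|x|^s}\,dx\right)^{\frac2p}},
\]
and a multiple of any extremal is a weak solution of
\begin{equation}\label{eq:Rn}
\LO u=\frac{|u|^{p-2}u}{|x|^s}\quad\hbox{in }\R^n,\qquad u\in H_0^{\frac\alpha2}(\R^n).
\end{equation}

\begin{theorem}[Ghoussoub-Shakerian \cite{GS}]\label{th:GS}
Assume \eqref{cond}, $\alpha<2$ and $\gamma>0$. Then $\mu_{\gamma,s,\alpha}(\R^n)$ is attained, and every non-negative extremal is positive and radially symmetric.
\end{theorem}

Ghoussoub, Robert, Shakerian and Zhao \cite{GRSZ} found the asymptotic profile of these extremals. Uniqueness and non-degeneracy were later studied by Musina-Nazarov \cite{MN}, Ao-DelaTorre-Gonz\'alez \cite{ADG} and De Nitti-Glaudo-K\"onig \cite{DGK}. A basic obstacle, stressed in \cite{GRSZ} and in \cite{DGK}, is that there is no formula for the constant or for the extremals outside of Lieb's case $\gamma=s=0$ \cite{Lieb}. Our first result provides both for the operator of main physical interest, namely the operator $\sqrt{-\Delta}-\gamma/|x|$ on $\R^3$ studied by Herbst \cite{Herbst}. In this case $\gh=\frac2\pi$.

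\begin{theorem}\label{th:explicit}
Let $0<\gamma<\frac2\pi$, and define $\omega\in(0,1)$ by $\gamma=\omega\cot\frac{\pi\omega}{2}$. Then
\[
\mu_{\gamma,0,1}(\R^3)=\left[2\pi\omega\left(\pi\omega^2+3\pi\gamma^2-6\gamma\right)\right]^{\frac13},
\]
and the extremals are exactly the nonzero multiples of the dilates of
\[
U(x)=\frac{1}{|x|^{1-\omega}+2\cos\left(\frac{\pi\omega}{2}\right)|x|+|x|^{1+\omega}} .
\]
\end{theorem}

\begin{remark}
For example, $\mu_{\frac12,0,1}(\R^3)=(\pi(\pi-3))^{\frac13}$. As $\gamma\to0$, one recovers Lieb's constant $(2\pi^2)^{\frac13}$. What we contribute here is the observation that, in logarithmic variables, \eqref{eq:Rn} is the solitary wave equation of the intermediate long wave model. The solitary wave was found by Joseph \cite{Joseph}. Its uniqueness is due to Albert-Toland \cite{AT} and Albert \cite{Albert}, after the work of Amick-Toland \cite{AmT} on the Benjamin-Ono equation. We include a short proof along their lines.
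\end{remark}

The rest of the paper is about solutions that may change sign. For positive solutions of \eqref{eq:Rn}, the leading coefficients at $0$ and at $\infty$ are nonzero because of the Harnack inequality, see \cite{GRSZ}. We show that radial symmetry is enough.

\begin{theorem}\label{th:profile}
Assume \eqref{cond} and $\alpha<2$. If $u\not\equiv0$ is any radial solution of \eqref{eq:Rn}, then the limits
\[
\lim_{x\to0}|x|^{\Bm}u(x)\quad\hbox{and}\quad\lim_{|x|\to\infty}|x|^{\Bp}u(x)
\]
exist, and both are finite and different from zero.
\end{theorem}

\medskip\noindent We now turn to the unit ball $B$ centered at $0$, and to the Brezis-Nirenberg problem
\begin{equation}\label{eq:B}
\left\{\begin{array}{rl}
\displaystyle(-\Delta)^{\frac\alpha2}u-\gamma\frac{u}{|x|^\alpha}=\frac{|u|^{p-2}u}{|x|^s}+\lambda u&\hbox{in }B,\\[2mm]
u=0&\hbox{in }\R^n\setminus B.
\end{array}\right.
\end{equation}
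Solutions are weak solutions in $H_0^{\frac\alpha2}(B)$, and $\lambda_1(\LO)$ is the first Dirichlet eigenvalue. As in \cite{GRSZ}, set $\gc:=\Psi_{n,\alpha}(\frac n2)$ if $n\geq2\alpha$, and $\gc:=-1$ if $n<2\alpha$. Thus
\[
\gamma>\gc\ \Longleftrightarrow\ \Bp-\Bm<\alpha\ \Longleftrightarrow\ |x|^{-\Bp}\in L^2_{loc}(\R^n).
\]
For $\alpha<2$ and $0<\lambda<\lambda_1(\LO)$, it is proved in \cite{GRSZ} that a solution exists when $\gamma\le\gc$. When $\gamma>\gc$, a solution is obtained there only if the mass of the domain is positive. Earlier results for $\gamma=s=0$ are due to Servadei-Valdinoci \cite{SV,SVlow}. For minimizers in low dimensions, see De Nitti-K\"onig \cite{DK}.

This raises the question of whether $\gamma>\gc$ is a critical regime in the sense of Pucci-Serrin \cite{PS}, which means that \eqref{eq:B} has \emph{no nontrivial radial solution at all} for small $\lambda>0$. Jannelli's principle \cite{Jannelli} predicts that it is. For the local operators $(-\Delta)^k$, this property was established by Brezis-Nirenberg \cite{BN} for $k=1$, by Pucci-Serrin \cite{PS} for $k=2$ and for $n=2k+1$, and by Bernis-Grunau \cite{BG} in further dimensions. For all $2k<n<4k$, Grunau \cite{Grunau} treated positive solutions and Robert \cite{Robert} treated solutions of bounded energy.

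For nonlocal operators, there is already a difficulty at $\lambda=0$. Positive solutions are excluded by Fall-Weth \cite{FW}. When $\gamma=s=0$, the Pohozaev identity of Ros-Oton and Serra \cite{RS} shows that $u/\mathrm{dist}(\cdot,\partial B)^{\frac\alpha2}$ vanishes on $\partial B$. If $u$ changes sign, one would then need a boundary unique continuation principle in order to conclude. For radial solutions of local equations, this step is done by ODE arguments, as in Lazzo-Schmidt \cite{LS}, and these are not available here. Radial sign-changing solutions do exist for some $\lambda>0$, see Cora-Iacopetti \cite{CI}. Our main result deals with both $\lambda=0$ and small $\lambda>0$.

\begin{theorem}\label{th:main}
Assume \eqref{cond} and $\alpha<2$. If
\[
0\le\lambda\le\frac\alpha n\,\max\left\{0,\ \gamma-2^\alpha\frac{\Gamma(\frac{n+2\alpha}{4})}{\Gamma(\frac{n-2\alpha}{4})}\right\},
\]
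then $u\equiv0$ is the only radial solution of \eqref{eq:B}. The right-hand side is positive exactly when $\gamma>\gc$.
\end{theorem}

Nothing is assumed about the sign, the number of nodes or the energy of $u$. The method also applies to orders $\alpha>2$.

\begin{theorem}\label{th:crit}
Assume \eqref{cond}.
\begin{enumerate}
\item If $\gamma\le\gc$, then \eqref{eq:B} has a nontrivial radial solution for every $\lambda\in(0,\lambda_1(\LO))$.
\item If $\gamma>\gc$, and if either $\alpha\le8$ or $\Bp-\Bm<4$, then there exists $\lambda_0>0$ such that \eqref{eq:B} has no nontrivial radial solution for $0\le\lambda\le\lambda_0$.
\end{enumerate}
\end{theorem}

Part (1) follows from a standard test-function argument, and for $\alpha<2$ it is essentially in \cite{GRSZ}. For every real order $0<\alpha\le8$, we arrive at the following table.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
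\hline
Hardy term & Dimension & Radial solutions for small $\lambda>0$\\
\hline
$0\le\gamma\le\gc$ & $n\geq2\alpha$ & Yes\\
\hline
$\gc<\gamma<\gh$ & $n\geq2\alpha$ & None, of any sign\\
\hline
$0\le\gamma<\gh$ & $\alpha<n<2\alpha$ & None, of any sign\\
\hline
\end{tabular}
\end{center}

\medskip\noindent We do not treat $n=1$, nor the part of the critical regime where $\alpha>8$ and $\Bp-\Bm\geq4$. We do not claim that the bound on $\lambda$ in Theorem \ref{th:main} is optimal. Radial symmetry cannot be dropped in Theorem \ref{th:crit}(2): for $\alpha=2$, $n=3$ and $\gamma=s=0$, Sun-Wei-Yang \cite{SWY} constructed non-radial solutions for arbitrarily small $\lambda>0$.

\medskip\noindent The proofs of Theorems \ref{th:profile}, \ref{th:main} and \ref{th:crit}(2) rest on Pohozaev identities with radial weights, an idea that goes back to \cite{BN} and \cite{PS}. In the ball we use the vector field $(|x|^{2m}-1)x$. It vanishes on $\partial B$, so there is no boundary term and no need for unique continuation. However, it is not conformal, and it produces a nonlocal quadratic form of full order $\alpha$ whose sign is not apparent. We diagonalize this form by the Mellin transform, as is done in the theory of weighted positivity (see Eilertsen \cite{Eilertsen}), and we prove that it is positive for suitable $m$ with $2m>\Bp-\Bm$. For $\alpha<2$, this comes from comparing the radial kernel of $(-\Delta)^{\frac\alpha2}$ with the Poisson kernel. For $\alpha\geq2$, it comes from a bound on the argument of the symbol. The term $\lambda u$ can be absorbed when $2m\le\alpha$, and the two conditions on $m$ are compatible precisely when $\gamma>\gc$. The closest earlier tool for radial sign-changing solutions of nonlocal equations seems to be the monotonicity formula of Frank-Lenzmann-Silvestre \cite{FLS}, which concerns linear equations with a monotone potential.

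\section{The operator $\LO$ on radial functions}
We set
\[
\nu:=\frac{n-\alpha}{2},\qquad\omega:=\frac{\Bp-\Bm}{2}\in(0,\nu],\qquad f(v):=|v|^{p-2}v,
\]
so that $\beta_\pm(\gamma)=\nu\pm\omega$, and $\gamma>\gc$ if and only if $\omega<\frac\alpha2$. We also put
\[
P(z):=\Psi_{n,\alpha}(\nu+z)=2^\alpha\frac{\Gamma(\frac{\nu+\alpha-z}{2})\Gamma(\frac{\nu+\alpha+z}{2})}{\Gamma(\frac{\nu-z}{2})\Gamma(\frac{\nu+z}{2})},
\]
and $a_j:=\nu+2j$, $b_j:=\nu+\alpha+2j$ for $j\geq0$. The function $P$ is even, and it is holomorphic in the strip $|\re z|<\nu+\alpha$.

\begin{proposition}\label{prop:P}
The following properties hold.
\begin{enumerate}
\item For $|m|<\nu+\alpha$, the function $\xi\mapsto P(m+i\xi)$ is an elliptic symbol of order $\alpha$. Locally uniformly in $m$,
\begin{equation}\label{stirling}
P(m+i\xi)=|\xi|^\alpha\left(1-\frac{i\alpha m}{\xi}+O(\xi^{-2})\right)\quad\hbox{as }|\xi|\to\infty .
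\end{equation}
\item $P(0)=\gh$, $P(\omega)=\gamma$, $P(\nu)=0$, and $P'<0$ on $(0,\nu]$.
\item $|P(m+i\xi)|>P(m)$ for $|m|\le\nu$ and $\xi\neq0$. In particular $P(i\xi)\geq\gh$, and $\pm\omega$ are the only zeros of $P-\gamma$ in the strip $|\re z|\le\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) is Stirling's formula. It holds in sectors around the imaginary axis, and so it can be differentiated. Item (2) follows from
\[
P(z)=P(0)\prod_{j\geq0}\frac{1-z^2/a_j^2}{1-z^2/b_j^2}.
\]
For (3), note that $|\Gamma(x+iy)/\Gamma(x)|^2=\prod_{j\geq0}(1+y^2/(x+j)^2)^{-1}$ is strictly increasing in $x>0$ when $y\neq0$.
\end{proof}

We write radial functions as $u(x)=|x|^{-\nu}v(t)$ with $t=\ln|x|$, and we let $\hat v$ be the unitary Fourier transform of $v$. The Mellin diagonalization of $(-\Delta)^{\frac\alpha2}$ (Herbst \cite{Herbst}, Yafaev \cite{Yafaev}) reads
\[
\int_{\R^n}|(-\Delta)^{\frac\alpha4}u|^2\,dx=|\Sp|\int_\R P(i\xi)|\hat v(\xi)|^2\,d\xi .
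\]
Hence the radial functions of $H_0^{\frac\alpha2}(\R^n)$ correspond to $H^{\frac\alpha2}(\R)$. Those of $H_0^{\frac\alpha2}(B)$ correspond to
\[
E:=\{v\in H^{\frac\alpha2}(\R):\ v=0\hbox{ on }(0,\infty)\},
\]
a space in which $C_c^\infty(-\infty,0)$ is dense. The form
\[
\langle v,\varphi\rangle:=\int_\R(P(i\xi)-\gamma)\,\hat v\,\overline{\hat\varphi}\,d\xi
\]
is a scalar product, and its norm $\|\cdot\|$ is equivalent to that of $H^{\frac\alpha2}(\R)$. For radial functions, \eqref{eq:Rn} becomes
\begin{equation}\label{eq:line}
(P(\partial_t)-\gamma)v=f(v)\quad\hbox{in }\R,\qquad v\in H^{\frac\alpha2}(\R),
\end{equation}
and \eqref{eq:B} becomes
\begin{equation}\label{eq:half}
v\in E,\qquad\langle v,\varphi\rangle=\int_{-\infty}^0\left(f(v)+\lambda e^{\alpha t}v\right)\varphi\,dt\quad\hbox{for all }\varphi\in E.
\end{equation}
Since $n\geq2$, the exponent $p$ is subcritical in dimension one: there exists $q\in(p,\infty)$ with $H^{\frac\alpha2}(\R)\subset L^q(\R)$.

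We shall use two kernels. For $a>0$ and $t\neq0$, let
\[
I_a(t):=\int_{\Sp}(2\cosh t-2\vartheta_1)^{-a}\,d\vartheta .
\]
In the variable $t$, the Riesz potential is the convolution with a positive multiple $G_0$ of $I_\nu$, and $\int_\R e^{zt}G_0\,dt=1/P(z)$ for $|\re z|<\nu$. Therefore $(P(\partial_t)-\gamma)^{-1}$ is the convolution with the even function
\begin{equation}\label{def:G}
G:=\sum_{j\geq0}\gamma^jG_0^{*(j+1)}>0,\qquad\hbox{and}\quad\int_\R e^{m|t|}G\,dt<\infty\ \hbox{ for }m<\omega .
\end{equation}
When $\alpha<2$, the ground state representation of Frank-Lieb-Seiringer \cite{FLSe} reads
\begin{equation}\label{gsr}
\langle v,v\rangle=(\gh-\gamma)\int_\R v^2\,dt+\frac12\iint_{\R^2}(v(t)-v(\tau))^2K(t-\tau)\,dt\,d\tau,
\end{equation}
where $K$ is a positive multiple of $I_{\frac{n+\alpha}{2}}$. We have $K(t)+|tK'(t)|=O(|t|^{-1-\alpha})$ as $t\to0$. By \eqref{gsr} and analytic continuation,
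\begin{equation}\label{P:K}
P(z)=\gh+\int_\R(1-\cosh zt)K(t)\,dt\qquad\hbox{for }|\re z|<\nu+\alpha .
\end{equation}
In particular, $P$ is strictly decreasing on $[0,\nu+\alpha)$ when $\alpha<2$. Finally, the classical formula $I_a(t)=|\Sp|e^{-a|t|}\,{}_2F_1(a,a-\frac n2+1;\frac n2;e^{-2|t|})$ gives
\begin{equation}\label{K:series}
K(t)=\sum_{j\geq0}k_je^{-b_j|t|}\qquad\hbox{with }k_j>0 .
\end{equation}

\begin{lemma}\label{lem:bounded}
Every solution of \eqref{eq:line} or of \eqref{eq:half} is bounded.
\end{lemma}

\begin{proof}
If $\alpha>1$, this is the Sobolev embedding. Otherwise we use Moser's iteration. The right-hand side of the equation has the form $Wv$ with $W\in L^{q/(p-2)}$. For $r\geq1$ and $N>0$, let $v_N$ be the truncation of $v$ at the levels $\pm N$, and set $\varphi:=|v_N|^{2r-2}v_N$ and $\psi:=|v_N|^{r-1}v_N$. Then $\psi^2\le v\varphi$, and the Cauchy-Schwarz inequality gives
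\[
(\psi(t)-\psi(\tau))^2\le r\,(v(t)-v(\tau))(\varphi(t)-\varphi(\tau)).
\]
It follows from \eqref{gsr} that $\|\psi\|^2\le r\langle v,\varphi\rangle\le r\int|W||v|^{2r}dt$. Letting $N\to\infty$ and using the inequalities of Sobolev and H\"older, we get
\[
\|v\|_{L^{rq}}\le(Cr)^{\frac1{2r}}\|v\|_{L^{rq_1}},\qquad q_1:=\frac{2q}{q-p+2}\in(2,q).
\]
We conclude by iterating with $r=(q/q_1)^j$, $j\geq0$.
\end{proof}

\section{Positivity of the weighted Pohozaev form}
For $0<m<\nu+\alpha$ and $\kappa>0$, we define the even function
\begin{equation}\label{def:Sigma}
\Sigma_{m,\kappa}(\xi):=\kappa m\left(\gamma-\re P(m+i\xi)\right)-\xi\im P(m+i\xi).
\end{equation}
It is the real part of $(P(i\xi-m)-\gamma)(-i\xi-\kappa m)$. So Plancherel's theorem gives, for real $w\in H^{1+\alpha}(\R)$,
\begin{equation}\label{plancherel}
\int_\R\left[(P(\partial_t-m)-\gamma)w\right](w'-\kappa mw)\,dt=\int_\R\Sigma_{m,\kappa}|\hat w|^2\,d\xi .
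\end{equation}
By \eqref{stirling}, we have $|\Sigma_{m,\kappa}(\xi)|\le C(1+|\xi|)^\alpha$. In the identities below, the nonlinear term has the good sign when $\kappa\geq1-\frac2p$. Since
\begin{equation}\label{kappa}
1-\frac2p=\frac{\alpha-s}{n-s}\le\frac\alpha n<1,
\end{equation}
both $\kappa=\frac\alpha n$ and $\kappa=1$ are admissible. The aim of this section is to bound $\Sigma_{m,\kappa}$ from below for these values.

\subsection{The case $0<\alpha<2$}

\begin{lemma}\label{lem:K}
Assume $\alpha<2$ and $0<m\le\frac n2$. Then, for all $t>0$,
\[
-\frac{K'(t)}{K(t)}\geq\left(1+\frac\alpha n\right)m\coth(mt).
\]
\end{lemma}

\begin{proof}
Differentiating under the integral sign, we find
\[
-\frac{I_a'(t)}{I_a(t)}=2a\sinh t\;\frac{I_{a+1}(t)}{I_a(t)} .
\]
By H\"older's inequality, $a\mapsto\ln I_a(t)$ is convex, so $I_{a+1}(t)/I_a(t)$ is nondecreasing in $a$. Comparing $a=\frac{n+\alpha}2$ with $a=\frac n2$, we get
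\[
-\frac{K'}{K}\geq\left(1+\frac\alpha n\right)\left(-\frac{I_{n/2}'}{I_{n/2}}\right).
\]
With $r=e^{-t}$, we have $|re_1-\vartheta|^2=r(2\cosh t-2\vartheta_1)$. The Poisson kernel of $B$ has integral one, and therefore $I_{n/2}(t)=|\Sp|\,r^{n/2}/(1-r^2)$. Hence
\[
-\frac{I_{n/2}'(t)}{I_{n/2}(t)}=\frac n2+\frac{2}{e^{2t}-1}\geq\frac n2+\frac{n}{e^{nt}-1}=\frac n2\coth\frac{nt}{2}\geq m\coth(mt).
\]
Here we have used that $n\geq2$, that $x/(e^x-1)$ is decreasing, and that $x\coth x$ is increasing on $(0,\infty)$.
\end{proof}

\begin{proposition}\label{prop:low}
Assume $\alpha<2$, $0<m\le\frac n2$ and $\kappa=\frac\alpha n$. Then
\[
\Sigma_{m,\kappa}(\xi)\geq\kappa m\,(\gamma-P(m))\qquad\hbox{for all }\xi\in\R .
\]
The right-hand side is positive if $m>\omega$.
\end{proposition}

\begin{proof}
Formula \eqref{P:K} gives
\[
\re P(m+i\xi)-P(m)=2\int_0^\infty(1-\cos\xi t)\cosh(mt)K(t)\,dt .
\]
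It also gives, after an integration by parts,
\begin{align*}
\xi\im P(m+i\xi)&=-2\int_0^\infty\xi\sin(\xi t)\sinh(mt)K(t)\,dt\\
&=2\int_0^\infty(1-\cos\xi t)\left(\sinh(mt)K(t)\right)'dt .
\end{align*}
There are no boundary terms, because $\alpha<2$ and $m<\nu+\alpha$. Therefore
\begin{multline*}
\Sigma_{m,\kappa}(\xi)-\kappa m(\gamma-P(m))\\
=-2\int_0^\infty(1-\cos\xi t)\left[(1+\kappa)m\cosh(mt)K(t)+\sinh(mt)K'(t)\right]dt,
\end{multline*}
and the bracket is non-positive by Lemma \ref{lem:K}. The last assertion holds because $P$ is strictly decreasing on $[0,\nu+\alpha)$.
\end{proof}

\subsection{The case $\alpha\geq2$}
Formula \eqref{P:K} is no longer available, and we factorize $P$ instead.

\begin{lemma}\label{lem:high}
Assume $\alpha\geq2$ and $0<m\le\nu$. Suppose either that $m\le2$, or that $m\le4$ and $\alpha\le8$. Then, for all $\xi>0$, we have $\im P(m+i\xi)<0$ and
\[
2m\left(\re P(m+i\xi)-P(m)\right)\le-\xi\im P(m+i\xi).
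\]
\end{lemma}

\begin{proof}
Fix $z=m+i\xi$ with $\xi>0$. For a function $R$ that is real on the real axis, put
\[
\mathcal S[R]:=-\xi\im R(z)-2m\left(\re R(z)-R(m)\right).
\]
We must show that $\im P(z)<0$ and $\mathcal S[P]\geq0$. Both properties are preserved by sums with positive coefficients. We write $D_a(\zeta):=a^2-\zeta^2$.

\medskip\noindent{\it Step 1: Reduction to rational functions.} Write $\alpha=2k+\delta$, with $k\geq1$ an integer and $0\le\delta<2$. The functional equation of $\Gamma$ gives $P=D_{a_0}\cdots D_{a_{k-1}}\tilde P$. Here $\tilde P=1$ if $\delta=0$. If $\delta>0$, then $\tilde P$ is the function $P$ associated with the order $\delta$ and the dimension $n+2k$. In that case $\tilde P(a_k)=0$, so \eqref{P:K} and \eqref{K:series}, applied to $\tilde P$ and its kernel $\tilde K$, yield
\[
\tilde P(\zeta)=\int_\R(\cosh a_kt-\cosh\zeta t)\tilde K(t)\,dt=\sum_{j\geq0}c_j\frac{D_{a_k}(\zeta)}{D_{b_j}(\zeta)}\qquad\hbox{with }c_j>0 .
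\]
It is thus enough to treat
\begin{equation}\label{def:R}
R=D_{a_0}\cdots D_{a_{k-1}}\ \hbox{ if }\delta=0,\qquad R=D_{a_0}\cdots D_{a_{k-2}}\cdot\frac{D_{a_{k-1}}D_{a_k}}{D_b}\ \hbox{ if }\delta>0,
\end{equation}
where $b>a_k$. In both cases we view $R$ as a product of $k$ factors $R_1,\dots,R_k$, the fraction counting as a single factor. Note that $R_l(m)\geq0$ for all $l$.

\medskip\noindent{\it Step 2: Each factor satisfies $\mathcal S[R_l]\geq0$.} One checks that $\mathcal S[1]=\mathcal S[D_a]=0$, and that for $b>m$,
\[
\mathcal S[1/D_b]=\frac{2m\xi^2(\xi^2+4m^2)}{(b^2-m^2)|D_b(z)|^2}\geq0 .
\]
The claim follows, since
\[
\frac{D_{a_{k-1}}D_{a_k}}{D_b}=D_b+\hbox{constant}+\frac{(b^2-a_{k-1}^2)(b^2-a_k^2)}{D_b}.
\]

\medskip\noindent{\it Step 3: We have $R_l(z)=|R_l(z)|e^{-i\phi_l}$, with $\phi_l>0$ and $\phi:=\sum_l\phi_l<\pi$.} For $a\geq m$, the argument of $D_a(z)=(a-z)(a+z)$ is $-\theta(a)$, where
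\[
\theta(a):=\int_{a-m}^{a+m}\frac{\xi\,dx}{x^2+\xi^2} .
\]
This function is positive and decreasing in $a$. Hence $\phi_l>0$, and $\phi\le\sum_{j<N}\theta(a_j)$, where $N$ is the smallest integer with $N\geq\frac\alpha2$. Since $a_j-m\geq2j$, we also have
\[
\theta(a_j)\le\int_{2j}^{2j+2m}\frac{\xi\,dx}{x^2+\xi^2}.
\]
If $m\le2$, the intervals $(2j,2j+2m)$, $j<N$, cover a bounded part of $(0,\infty)$ at most twice, and so $\phi<\pi$. If $m\le4$ and $\alpha\le8$, then $N\le4$, and with $y:=\xi/2$ we get
\[
\phi\le\sum_{j=0}^3\arctan\frac{4y}{y^2+j(j+4)} .
\]
For $y\le1$, this is at most $\frac\pi2+\frac45+\frac13+\frac4{21}<3$. For $y\geq1$, it is at most
\[
\arctan4+\arctan\frac{2}{\sqrt5}+\arctan\frac1{\sqrt3}+\arctan\frac2{\sqrt{21}}<1.33+0.73+0.53+0.42<\pi .
\]
This proves the claim, and it shows that $\im R(z)<0$.

\medskip\noindent{\it Step 4: Conclusion.} If $\phi\geq\frac\pi2$, then $\re R(z)\le0\le R(m)$, and so $\mathcal S[R]\geq0$. If $\phi<\frac\pi2$, set $x_l:=R_l(m)/\re R_l(z)\geq0$. Step 2 says that $2m(1-x_l)_+\le\xi\tan\phi_l$. Since $\cos\phi\le\prod_l\cos\phi_l$, we have
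\[
\frac{R(m)}{\re R(z)}\geq\prod_lx_l\geq1-\sum_l(1-x_l)_+ .
\]
Therefore
\[
2m\left(1-\frac{R(m)}{\re R(z)}\right)\le\xi\sum_l\tan\phi_l\le\xi\tan\phi,
\]
which is the inequality $\mathcal S[R]\geq0$.
\end{proof}

\begin{proposition}\label{prop:high}
Assume $\alpha\geq2$ and $\omega<\frac\alpha2$, and suppose that $\alpha\le8$ or $\omega<2$. Then there exists $m\in(\omega,\frac\alpha2)$ such that $\inf_\R\Sigma_{m,1}>0$.
\end{proposition}

\begin{proof}
Whenever Lemma \ref{lem:high} applies, it gives
\begin{equation}\label{Sigma:high}
\Sigma_{m,1}(\xi)\geq m(\gamma-P(m))+\frac12\left|\xi\im P(m+i\xi)\right| .
\end{equation}
If $\gamma>0$, then $\omega<\nu$, so the lemma applies to any $m>\omega$ close enough to $\omega$. For such $m$ we have $P(m)<\gamma$, and we are done.

If $\gamma=0$, then $\omega=\nu$, and we apply the lemma with $m=\nu$. By \eqref{Sigma:high}, $\Sigma_{\nu,1}(\xi)>0$ for $\xi\neq0$. Since $\Sigma_{\nu,1}(0)=0$ and $P'(\nu)\neq0$, the same inequality gives $\Sigma_{\nu,1}''(0)>0$. So there exists $\xi_0>0$ such that, for all $m>\nu$ close to $\nu$, the even function $\Sigma_{m,1}$ is convex on $[-\xi_0,\xi_0]$. On this interval, it is then bounded below by $\Sigma_{m,1}(0)=-mP(m)>0$. Next, \eqref{stirling} gives $\Sigma_{m,1}(\xi)\sim m(\alpha-1)|\xi|^\alpha$ as $|\xi|\to\infty$, uniformly for $m$ near $\nu$. Hence $\Sigma_{m,1}\geq1$ for $|\xi|\geq\xi_1$, with $\xi_1$ independent of $m$. Finally, by continuity, $\Sigma_{m,1}>0$ on the compact set $\{\xi_0\le|\xi|\le\xi_1\}$ when $m$ is close enough to $\nu$.
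\end{proof}

\section{Profile of solutions on $\R^n$}

\subsection{Asymptotics of radial solutions}

\begin{lemma}\label{lem:profile}
Let $v$ be a solution of \eqref{eq:line}. Then $v$ is continuous, and for every $m>\omega$ close enough to $\omega$, there exists $w\in H^\alpha(\R)\cap L^\infty(\R)$ such that
\[
v(t)=Ae^{-\omega t}+e^{-mt}w(t),\qquad\hbox{where }A:=\frac{1}{|P'(\omega)|}\int_\R e^{\omega\tau}f(v(\tau))\,d\tau .
\]
\end{lemma}

\begin{proof}
We have $v=G*f(v)$, with $G\in L^1$ and $f(v)\in L^\infty$. So $v$ is uniformly continuous, and therefore it tends to $0$ at $\pm\infty$. Fix $m_1\in(\frac{\omega}{p-1},\omega)$ and set $\rho_N(t):=\min\{e^{m_1|t|},N\}$. Since $\rho_N(t)\le e^{m_1|t-\tau|}\rho_N(\tau)$, it follows from \eqref{def:G} that
\[
\|\rho_Nv\|_{L^\infty}\le C\|\rho_Nf(v)\|_{L^\infty}\le\frac12\|\rho_Nv\|_{L^\infty}+C',
\]
with $C$ and $C'$ independent of $N$. Thus $|v(t)|\le Ce^{-m_1|t|}$.

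Let $m>\omega$ be so close to $\omega$ that $m<(p-1)m_1$, and that $P-\gamma$ is holomorphic near the strip $|\re z|\le m$ and vanishes there only at $\pm\omega$. This is possible by Proposition \ref{prop:P}. We shift the line of integration in the Fourier inversion formula for $G$ across the simple pole $-\omega$. This gives, in the sense of distributions,
\[
G(t)=\frac{e^{-\omega t}}{|P'(\omega)|}+e^{-mt}G_m(t),
\]
where $G_m$ is the convolution kernel of the multiplier $(P(i\xi-m)-\gamma)^{-1}$. This multiplier is a symbol of order $-\alpha$, so $G_m\in L^1(\R)$. Since $e^{mt}f(v)\in L^2\cap L^\infty$, the lemma follows with $w:=G_m*(e^{mt}f(v))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:profile}]
By Lemma \ref{lem:profile}, $|x|^{\Bp}u(x)=e^{\omega t}v(t)\to A$ as $|x|\to\infty$. Suppose that $A=0$, and take $m\in(\omega,\frac n2)$ as in that lemma. Then $w=e^{mt}v$ belongs to $H^\alpha(\R)$, and
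\begin{equation}\label{eq:w}
(P(\partial_t-m)-\gamma)w=e^{mt}f(v).
\end{equation}
Set $d:=w(\cdot+\eps)-w$ for $|\eps|\le1$. Since $v$ is bounded and $f$ is locally Lipschitz, \eqref{eq:w} and interpolation give
\[
\|d\|_{H^\alpha}\le C\|d\|_{L^2}+C|\eps|\le\frac12\|d\|_{H^\alpha}+C\|d\|_{H^{-1}}+C|\eps| .
\]
As $\|d\|_{H^{-1}}\le|\eps|\,\|w\|_{L^2}$, it follows that $w\in H^{1+\alpha}(\R)$.

We may now multiply \eqref{eq:w} by $w'-\kappa mw=e^{mt}(v'+(1-\kappa)mv)$, with $\kappa=\frac\alpha n$. The function $e^{2mt}|v|^p$ is in $W^{1,1}(\R)$, so \eqref{plancherel} and \eqref{kappa} yield
\[
\int_\R\Sigma_{m,\kappa}|\hat w|^2\,d\xi=m\left(1-\frac2p-\kappa\right)\int_\R e^{2mt}|v|^p\,dt\le0 .
\]
By Proposition \ref{prop:low}, $w\equiv0$, which is a contradiction. Hence $A\neq0$. The statement at the origin follows by applying this to $v(-t)$, which also solves \eqref{eq:line}.
\end{proof}

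\subsection{The extremals for the relativistic Coulomb operator}
In this subsection $n=3$, $\alpha=1$ and $s=0$, so that $\nu=1$ and $p=3$. Euler's reflection formula gives
\[
P(z)=z\cot\frac{\pi z}{2}.
\]
In particular, $\omega$ is the number defined in Theorem \ref{th:explicit}. The operator $\mathcal N:=P(\partial_t)$ has symbol $\xi\coth\frac{\pi\xi}2$, and it is the dispersion operator of the intermediate long wave equation with depth $\frac\pi2$. We need the following classical product rule; identities of this type are the basis of \cite{Albert}.

\begin{lemma}\label{lem:product}
Let $v\in H^1(\R)$, and let $Q$ be a primitive of $\mathcal Nv$. Then
\[
\mathcal N(Qv)=Q\,\mathcal Nv-vv'\qquad\hbox{in }\mathcal S'(\R).
\]
\end{lemma}

\begin{proof}
The identity is not affected by adding a constant to $Q$. Suppose first that $\hat v\in C_c^\infty(\R\setminus\{0\})$. We can then take $\hat Q=-ic\,\hat v$, where $c(\xi):=\coth\frac{\pi\xi}2$. The claim reads $2\mathcal N(Qv)=(Q^2-v^2)'$. After taking Fourier transforms and symmetrizing, it follows from the addition formula
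\[
c(\xi+\zeta)\left(c(\xi)+c(\zeta)\right)=1+c(\xi)c(\zeta).
\]
In general, we approximate $v$ in $H^1$ by such functions $v_j$, and we normalize the primitives by $Q_j(0)=Q(0)=0$. Then $|Q_j(t)-Q(t)|\le C|t|^{\frac12}\|v_j-v\|_{H^1}$, so all the products converge in $\mathcal S'(\R)$. Since $\mathcal N$ has a smooth symbol, it is continuous on $\mathcal S'(\R)$, and the identity passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
By Theorem \ref{th:GS}, extremals exist. Let $u$ be any of them. It does not change sign, since otherwise $|u|$ would have a strictly smaller Gagliardo seminorm. So $u$ is radial, and after multiplication by a constant, $u=|x|^{-1}v(\ln|x|)$ with
\begin{equation}\label{eq:ILW}
\mathcal Nv=\gamma v+v^2,\qquad\mu_{\gamma,0,1}(\R^3)^3=4\pi\int_\R v^3\,dt .
\end{equation}
Since $v\in L^4$, we get $v\in H^1$, and then $v\in H^j$ for all $j$. Moreover, $v=G*v^2$ is positive and integrable. Hence any primitive $Q$ of $\mathcal Nv$ is bounded.

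\medskip\noindent{\it Step 1: $v$ solves an ordinary differential equation.} Differentiating \eqref{eq:ILW} gives $(\mathcal N-\gamma-v)v'=vv'$. Lemma \ref{lem:product} gives $(\mathcal N-\gamma-v)(Qv)=-vv'$. Therefore $\psi:=v'+Qv\in L^2$ satisfies $\psi=G*(v\psi)$.

The operator $h\mapsto\sqrt v\,G*(\sqrt v\,h)$ is compact and self-adjoint on $L^2(\R)$, and its kernel is positive. It has the positive eigenfunction $v^{3/2}$, with eigenvalue $1$. By the Perron-Frobenius theorem this eigenvalue is simple, so $\psi$ is a multiple of $v$. In other words, $v'/v+Q$ is constant, and
\begin{equation}\label{ode}
-(\ln v)''=\mathcal Nv=\gamma v+v^2 .
\end{equation}

\medskip\noindent{\it Step 2: Integration.} It follows from \eqref{ode} that $(v'/v)^2+2\gamma v+v^2=b^2$ for some constant $b>0$. Thus $y:=1/v$ satisfies $y''=b^2y-\gamma$ and $(y')^2=b^2y^2-2\gamma y-1$. Define $\tau\in(0,\frac\pi2)$ by $\gamma=b\cot\tau$. After a translation, which corresponds to a dilation of $u$, the maximum of $v$ is at $0$, and then
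\[
v(t)=\frac{b\sin\tau}{\cosh bt+\cos\tau},\qquad\int_\R v\,dt=2\tau .
\]
The symbol of $\mathcal N$ equals $\frac2\pi$ at $\xi=0$, so $\int_\R\mathcal Nv\,dt=\frac{4\tau}\pi$. On the other hand, \eqref{ode} gives $\int_\R\mathcal Nv\,dt=2b$. Hence $\tau=\frac{\pi b}2$, and so $b=\omega$. This shows that $u=2\omega\sin(\frac{\pi\omega}2)\,U$.

\medskip\noindent{\it Step 3: The constant.} We have just seen that $\int v\,dt=\pi\omega$ and $\int v^2\,dt=2\omega-\pi\gamma\omega$. By \eqref{ode} and its first integral, $v''=\omega^2v-3\gamma v^2-2v^3$. Integrating over $\R$, we obtain
\[
2\int_\R v^3\,dt=\omega\left(\pi\omega^2+3\pi\gamma^2-6\gamma\right),
\]
and the theorem follows from \eqref{eq:ILW}.
\end{proof}

\section{A weighted Pohozaev identity in the ball}
Fix $m\in(0,\nu+\alpha)$. Let $X\in C^\infty(\R)$ be bounded together with all its derivatives, and such that
\[
X(t)=e^{2mt}-1\qquad\hbox{for }t\le0 .
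\]
Let $\Phi_\eps$ be the flow of $X$, and set $S_\eps v:=v\circ\Phi_\eps$. The adjoint of $S_\eps$ in $L^2$ is $S_\eps^*\varphi=\Phi_{-\eps}'\cdot\varphi\circ\Phi_{-\eps}$. Both $(S_\eps)$ and $(S_\eps^*)$ are strongly continuous groups on every Sobolev space $H^r(\R)$. Since $X(0)=0$, they preserve $E$ and $C_c^\infty(-\infty,0)$. The next lemma shows that $Xv'$ is an admissible test function.

\begin{lemma}\label{lem:reg}
Let $v$ be a solution of \eqref{eq:half}. Then $Xv'\in E$, and there exist $v_j\in C_c^\infty(-\infty,0)$ such that $v_j\to v$ and $Xv_j'\to Xv'$ in $E$.
\end{lemma}

\begin{proof}
The commutator $[P(\partial_t),X\partial_t]$ is a pseudodifferential operator of order $\alpha$, so it is bounded from $H^{\frac\alpha2}(\R)$ to $H^{-\frac\alpha2}(\R)$. For $\varphi,\psi\in C_c^\infty(\R)$, we have
\[
\frac{d}{d\tau}\langle S_\tau\psi,S^*_{\eps-\tau}\varphi\rangle=\int_\R\left([P(\partial_t),X\partial_t]S_\tau\psi\right)S_{\eps-\tau}^*\varphi\,dt .
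\]
Integrating in $\tau$ from $0$ to $\eps$ and using density, we get for $|\eps|\le1$,
\begin{equation}\label{commut}
\left|\langle S_\eps\psi,\varphi\rangle-\langle\psi,S_\eps^*\varphi\rangle\right|\le C|\eps|\,\|\psi\|\,\|\varphi\|\qquad\hbox{for all }\varphi,\psi\in E .
\end{equation}
Set $g:=f(v)+\lambda e^{\alpha t}v$ and $d:=S_\eps v-v\in E$. By Lemma \ref{lem:bounded}, we have the pointwise bound $|S_\eps g-g|\le C|d|+C|\eps||v|$. Testing \eqref{eq:half} with $S_\eps^*d$ and with $d$, and using \eqref{commut}, we obtain
\[
\|d\|^2\le\int_\R(S_\eps g-g)\,d\;dt+C|\eps|\,\|d\|\le C\|d\|_{L^2}^2+C|\eps|\,\|d\| .
\]
Since $Xv'\in H^{-1}(\R)$ and $d=\int_0^\eps S_\tau(Xv')\,d\tau$, we also have $\|d\|_{H^{-1}}\le C|\eps|$. Interpolating $L^2$ between $H^{-1}$ and $H^{\frac\alpha2}$, we conclude that $\|S_\eps v-v\|\le C|\eps|$.

Because $E$ is a Hilbert space, this bound implies that $v$ lies in the domain of the generator $X\partial_t$ of the group $(S_\eps)$ on $E$. The subspace $C_c^\infty(-\infty,0)$ is contained in this domain, it is dense in $E$, and it is invariant under the group. It is therefore a core for the generator (see \cite[Chapter II]{EN} for both facts), which is the second assertion.
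\end{proof}

\begin{proposition}\label{prop:poho}
Let $v$ be a solution of \eqref{eq:half}, let $0<m<\nu+\alpha$ and $\kappa>0$, and set $w:=e^{mt}v$. Then
\begin{multline*}
\int_\R\Sigma_{m,\kappa}|\hat w|^2\,d\xi+m\left(\kappa-1+\frac2p\right)\int_{-\infty}^0e^{2mt}|v|^p\,dt\\
=\lambda\int_{-\infty}^0\left(\frac\alpha2-\left(\frac\alpha2+\kappa m\right)e^{2mt}\right)e^{\alpha t}v^2\,dt .
\end{multline*}
\end{proposition}

\begin{proof}
Define $T\psi:=X\psi'+\frac{1-\kappa}{2}X'\psi$. Let first $\psi\in C_c^\infty(-\infty,0)$, and put $h:=e^{mt}\psi$. Then
\[
T\psi=e^{mt}(h'-\kappa mh)-\psi' .
\]
We have $\langle\psi,\psi'\rangle=0$. Since $P$ is holomorphic in $|\re z|<\nu+\alpha$, we also have $e^{mt}P(\partial_t)\psi=P(\partial_t-m)h$. Therefore \eqref{plancherel} gives
\[
\langle\psi,T\psi\rangle=\int_\R\Sigma_{m,\kappa}|\hat h|^2\,d\xi .
\]
Integrations by parts give
\begin{align*}
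\int_\R f(\psi)\,T\psi\,dt&=m\left(1-\kappa-\frac2p\right)\int_\R e^{2mt}|\psi|^p\,dt,\\
\int_\R e^{\alpha t}\psi\,T\psi\,dt&=-\frac12\int_\R(\alpha X+\kappa X')\,e^{\alpha t}\psi^2\,dt .
\end{align*}
All the terms in these three identities are continuous for the norm $\|\psi\|+\|X\psi'\|$. By Lemma \ref{lem:reg}, the identities hold for $\psi=v$, and $Tv\in E$. It remains to take $\varphi=Tv$ in \eqref{eq:half}.
\end{proof}

\section{Existence and non-existence of radial solutions}

\subsection{Proof of Theorem \ref{th:main} and of Theorem \ref{th:crit}(2)}
Let $v\not\equiv0$ be a solution of \eqref{eq:half} with $\lambda\geq0$. Suppose that $m\in(0,\nu+\alpha)$ and $\kappa\geq\frac\alpha n$ are such that $\sigma:=\inf_\R\Sigma_{m,\kappa}>0$. Proposition \ref{prop:poho} and \eqref{kappa} give
\begin{equation}\label{final}
\sigma\int_{-\infty}^0e^{2mt}v^2\,dt\le\frac{\alpha\lambda}{2}\int_{-\infty}^0(1-e^{2mt})\,e^{\alpha t}v^2\,dt .
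\end{equation}
In particular, $\lambda>0$. If moreover $m\le\frac\alpha2$, then $e^{\alpha t}\le e^{2mt}$ for $t<0$, and \eqref{final} forces
\begin{equation}\label{lambda}
\lambda>\frac{2\sigma}{\alpha}.
\end{equation}

Assume that $\alpha<2$, and let $\kappa=\frac\alpha n$. We first apply Proposition \ref{prop:low} with $m=\frac n2>\omega$. This excludes $\lambda=0$, for every $\gamma\in[0,\gh)$. Next, note that
\[
P\left(\frac\alpha2\right)=\Psi_{n,\alpha}\left(\frac n2\right)=2^\alpha\frac{\Gamma(\frac{n+2\alpha}{4})}{\Gamma(\frac{n-2\alpha}{4})} .
\]
Since $P$ is strictly decreasing, $\gamma>P(\frac\alpha2)$ if and only if $\omega<\frac\alpha2$, that is, $\gamma>\gc$. In this case we apply Proposition \ref{prop:low} with $m=\frac\alpha2$, and \eqref{lambda} gives $\lambda>\frac\alpha n(\gamma-P(\frac\alpha2))$. This proves Theorem \ref{th:main}, and also Theorem \ref{th:crit}(2) for $\alpha<2$.

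If $\alpha\geq2$, we take $\kappa=1$ and $m$ as in Proposition \ref{prop:high}. Then \eqref{lambda} proves Theorem \ref{th:crit}(2), with $\lambda_0=2\sigma/\alpha$.\qed

\subsection{Proof of Theorem \ref{th:crit}(1)}
Assume that $\omega\geq\frac\alpha2$ and $0<\lambda<\lambda_1(\LO)$. Consider the positive numbers
\[
\mu:=\inf_{v\in H^{\frac\alpha2}(\R)\setminus\{0\}}\frac{\|v\|^2}{\|v\|_{L^p}^2},\qquad\mu_\lambda:=\inf_{v\in E\setminus\{0\}}\frac{\|v\|^2-\lambda\int e^{\alpha t}v^2\,dt}{\|v\|_{L^p}^2}.
\]
The embedding of $E$ into $L^2(e^{\alpha t}dt)$ is compact. By the usual argument based on the Brezis-Lieb lemma (see \cite{BN} or \cite[Proposition 4.1]{GRSZ}), $\mu_\lambda$ is attained as soon as $\mu_\lambda<\mu$. A multiple of a minimizer then solves \eqref{eq:half}, and hence gives a radial solution of \eqref{eq:B}. So it suffices to prove that $\mu_\lambda<\mu$.

Since $p$ is subcritical in dimension one, a minimizing sequence for $\mu$ has, after translations, a nonzero weak limit point. By the Brezis-Lieb lemma again, $\mu$ is attained, by a solution $V$ of \eqref{eq:line}. By duality, $f(V)$ maximizes $\int g\,(G*g)\,dt/\|g\|^2_{L^{p/(p-1)}}$. As $G>0$, the function $f(V)$ does not change sign, and we may assume that $V=G*f(V)>0$. Lemma \ref{lem:profile} then applies to $V$ with $A>0$. In particular, $V(t)\geq ce^{-\omega t}$ for $t\geq0$, with $c>0$.

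Let $\eta\in C^\infty(\R)$ satisfy $0\le\eta\le1$, $\eta=1$ on $(-\infty,-1]$ and $\eta=0$ on $[0,\infty)$. For $L>1$, set $V_L:=V(\cdot+L)$, so that $\eta V_L\in E$. Lemma \ref{lem:profile} gives $\|(1-\eta)V_L\|\le Ce^{-\omega L}$. Hence
\begin{align*}
\|\eta V_L\|^2&=\|V\|^2-2\int_\R(1-\eta)V_L^p\,dt+\|(1-\eta)V_L\|^2\le\|V\|^2+Ce^{-2\omega L},\\
\|\eta V_L\|_{L^p}^p&\geq\|V\|_{L^p}^p-Ce^{-p\omega L}.
\end{align*}
Finally, since $\alpha-2\omega\le0$,
\[
\int_\R e^{\alpha t}(\eta V_L)^2\,dt\geq c^2e^{-2\omega L}\int_{-L}^{-1}e^{(\alpha-2\omega)t}\,dt\geq c^2(L-1)e^{-2\omega L}.
\]
Therefore $\mu_\lambda\le\mu+\left(C-c'\lambda(L-1)\right)e^{-2\omega L}$ for large $L$, with $c'>0$. This gives $\mu_\lambda<\mu$, and the proof is complete.\qed

\end{document}
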